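# The position of Fisher-KPP fronts in a cylinder with diffusion on the boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a Fisher-KPP equation in an infinite cylinder of arbitrary smooth cross-section, coupled with a reaction-diffusion equation on the boundary. Solutions with compactly supported data are known to spread at a speed $c^*$, which locates their front up to an error $o(t)$. We prove that they converge to a single travelling wave, and we locate the front up to an error $O(1/t)$. The expansion contains explicit terms of orders $\log t$, $t^{-1/2}$ and $(\log t)/t$. The convergence rate $1/t$ is optimal.

**Keywords:** KPP equations, bulk-surface systems, travelling waves, logarithmic delay.

**MSC:** 35K57, 35B40, 35C07, 35K40.

## 1. Introduction

Berestycki, Roquejoffre and Rossi [BRR] proposed a model for a population that reproduces in a half-plane and can travel along its boundary with a different diffusivity. Rossi, Tellini and Valdinoci [RTV] considered the same mechanism in a circular cylinder and proved that there is an asymptotic speed of spreading $c^*$. Bogosel, Giletti and Tellini [BGT] extended this to general sections and heterogeneous coefficients.

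These theorems describe the solution for $|x|\le ct$ with $c<c^*$ and for $|x|\ge ct$ with $c>c^*$. Here we describe the region in between, where the invasion takes place. We show that the solution takes the shape of a travelling wave, and we compute its lag behind $c^*t$ up to $O(1/t)$. Beyond this order the solution is no longer a translate of the wave.

For the scalar equation on the line, the logarithmic delay is due to Bramson [Bra], with PDE proofs in [HNRR1, NRR1]. The $t^{-1/2}$ term was predicted by Ebert and van Saarloos [EvS] and proved in [NRR2]. The $(\log t)/t$ term was predicted by Berestycki, Brunet and Derrida [BBD]. Graham [G] proved it for $u_t=u_{xx}+u-u^2$, together with a description of the order $1/t$ that we do not attempt here. Optimal scalar convergence rates are studied in [AHR].

The logarithmic delay is also known in other settings. These include periodic media [HNRR2, HW], higher order equations [AS], multitype branching Brownian motion [HRS], and a transport model related to the road-field system [FRZ]. For bulk-surface systems we know of no earlier proof even of the logarithmic term.

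We now give the setting. Let $\omega\subset\mathbb R^N$ be bounded, connected and smooth, and let $\Omega=\mathbb R\times\omega$. Consider

$$
\begin{cases}
v_t-d\Delta v=f(y,v)&\text{in }\Omega,\\
u_t-D\Delta_{\partial\Omega}u=g(y,u)+\kappa(y)(\nu v-\mu u)&\text{on }\partial\Omega,\\
d\,\partial_nv=\kappa(y)(\mu u-\nu v)&\text{on }\partial\Omega .
\end{cases}\tag{1.1}
$$

Here $d,D,\mu,\nu>0$ and $\gamma\in(0,1)$ are constants. The function $\kappa\in C^{1,\gamma}(\partial\omega)$ is nonnegative and does not vanish identically on any component of $\partial\omega$.

We regard $w=(u,v)$, $a=(D,d)$ and $F=(g,f)$ as scalar functions, with $y$ ranging in the disjoint union $E=\partial\omega\sqcup\overline\omega$. We call $w$ *admissible* if it satisfies the third equation of (1.1). For such $w$ the system reads

$$
w_t=aw_{xx}+\mathcal Aw+F(y,w),\qquad
\mathcal Aw=\big(D\Delta_{\partial\omega}u+\kappa(\nu v-\mu u),\ d\Delta_yv\big).
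$$

Put $r(y)=\partial_sF(y,0)$. Let $\lambda(\alpha)$ be the principal (largest) eigenvalue of $\mathcal A+a\alpha^2+r$. We assume:

* **(H1)** $F\in C^{1,\gamma}_{\rm loc}(E\times[0,\infty))$, $F(y,0)=0$, and $F(y,s)\le r(y)s$ for $s\geq0$.
* **(H2)** $\lambda(0)>0$, and there is a positive steady state $W(y)$ to which every positive $x$-independent solution converges uniformly.

These assumptions cover the invasion case of [BGT]. They also cover the model of [RTV] as soon as $f'$ is Hölder continuous; see Remark 2.2. Some regularity beyond $C^1$ is needed, since log-singular nonlinearities change the delay [BH].

The function $\lambda(\alpha)/\alpha$ has a unique minimum point $\alpha^*>0$. We set

$$
c^*=\frac{\lambda(\alpha^*)}{\alpha^*},\qquad
\sigma=\frac{\lambda''(\alpha^*)}2>0,\qquad
\beta=\frac{\alpha^*\lambda'''(\alpha^*)}{3\lambda''(\alpha^*)},
$$

and we write $\zeta_\pm=\max(\pm\zeta,0)$.

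**Theorem 1.1.** *Assume (H1) and (H2). System (1.1) has a travelling wave $\Phi(x-c^*t,y)$, with $\Phi'<0$, $\Phi(-\infty,\cdot)=W$ and $\Phi(+\infty,\cdot)=0$, that has the following property. Let $w$ be a solution with continuous, nonnegative, nonzero, compactly supported initial datum. Then there is $x_\infty\in\mathbb R$ such that, with*

$$
m(t)=c^*t-\frac{3}{2\alpha^*}\log t+x_\infty-\frac{3\sqrt\pi}{(\alpha^*)^2\sqrt{\sigma t}}
+\frac{9\,(5-6\log2+\beta)}{8\sigma(\alpha^*)^3}\,\frac{\log t}{t},
$$

*the following hold.*

(i) *As $t\to\infty$, $\ \sup_{x\ge0,\,y\in E}|w(t,x,y)-\Phi(x-m(t),y)|\to0$.*

(ii) *For every $\delta>0$ there is $C$ such that, for large $t$ and all $(\zeta,y)\in\mathbb R\times E$,*

$$
|w(t,m(t)+\zeta,y)-\Phi(\zeta,y)|\le\frac Ct\,(1+\zeta_+)^3e^{-\alpha^*\zeta_++\delta\zeta_-}.
$$

By symmetry, the same holds for the front moving to the left, with another constant $x_\infty$. Part (i) therefore contains the spreading statements of [RTV, Theorem 1.1] and [BGT, Theorem 2.3], under the above assumptions. Together, (i) and (ii) locate the level sets: for fixed $\zeta_0$ and $y$, every $x\ge0$ with $w(t,x,y)=\Phi(\zeta_0,y)$ satisfies $x=m(t)+\zeta_0+O(1/t)$.

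The second theorem shows that no other choice of position gives a better rate.

**Theorem 1.2.** *In the setting of Theorem 1.1 there is $C$ such that, for large $t$:*

(i) *$\ \inf_{X\in\mathbb R}\ \sup_{x\ge0,\,y\in E}|w(t,x,y)-\Phi(x-X,y)|\ge 1/(Ct)$.*

(ii) *If the principal eigenvalue of $\mathcal A+\partial_sF(y,W)$ is negative, then $\sup_{x\ge0,\,y\in E}|w(t,x,y)-\Phi(x-m(t),y)|\le C/t$. In the model of [RTV] this condition holds when $f'(1)<0$.*

When $D=d$, the function $\lambda$ is quadratic, so $\beta=0$ and we recover the coefficient of [BBD, G]. Remark 5.1 shows that $\beta$ need not vanish when $D\neq d$. A dependence on the third derivative of the dispersion relation was anticipated in the formal work of Brunet and coauthors [Bru, BBD]; our contribution on this point is the proof.

The comparison with a Dirichlet heat equation comes from [HNRR1, NRR1]. The form of the approximate solution comes from [NRR2, G], and the shifted barriers are in the tradition of [FM]. In those scalar expansions the error is estimated through the spectrum of an explicit one-dimensional operator. We use instead two exact moment identities of the system and a blow-up argument in the style of [S].

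Section 2 collects comparison tools and correctors. Section 3 describes the solution at the diffusive scale. Section 4 constructs the wave, an approximate solution and barriers. The theorems are proved in Section 5, and the coefficients of $m$ are computed in Appendix A.

## 2. Preliminaries and comparison tools

We usually omit $y$; inequalities hold for all $y\in E$. We write $F'$ for $\partial_sF$, and $\asymp$ for two-sided bounds with positive constants. We extend $F$ by $rs$ for $s<0$ and put $G(s)=rs-F(s)$. Then $G\ge0$, and $|G'(s)|\le C|s|^\gamma$ on bounded sets.

### 2.1. Comparison and invasion

We use the following standard facts for (1.1) and for its linear versions with bounded drift in $x$ and bounded potential (see [BRR] and [BGT, Section 2]).

* The Cauchy problem is well posed for bounded continuous data.
* The $W^{2,1}_q$ and Schauder estimates hold locally in $(t,x)$, up to $\partial\omega$. They follow by applying the scalar estimates alternately to $u$ and $v$.
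* The operator $\mathcal A$ is self-adjoint with compact resolvent for the measure equal to $\mu\,dS$ on $\partial\omega$ and $\nu\,dy$ on $\omega$. Its quadratic form is
$$-\mu D\int_{\partial\omega}|\nabla u|^2-\nu d\int_\omega|\nabla v|^2-\int_{\partial\omega}\kappa(\mu u-\nu v)^2.$$
* Principal eigenvalues are simple and have positive eigenfunctions. In particular $\lambda(\alpha)$ and its $L^2$-normalized eigenfunction $\varphi_\alpha>0$ are analytic in $\alpha$.

By the Rayleigh formula, $\lambda(\alpha)-\alpha^2\min a$ is convex. With $\lambda(0)>0$, this gives the existence and uniqueness of $\alpha^*$, as well as $\sigma>0$. All sub- and supersolutions below are admissible.

**Proposition 2.1.** *Consider a subsolution bounded above and a supersolution bounded below in $\{t_0<t\le t_1,\ X_-(t)<x<X_+(t)\}\times E$, where $X_\pm$ are continuous or infinite. If they are ordered at $t=t_0$ and on $x=X_\pm(t)$, they are ordered throughout. If, in addition, $X_\pm$ are constant and the two functions agree at a point of the region, they agree at all earlier times.*

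*Proof.* We follow [BRR, Proposition 3.2]. The difference $(u,v)$ is a supersolution of a linear system. Suppose first that it is nonnegative. If $v$ has a zero, the strong maximum principle and Hopf's lemma give $v\equiv0$ up to that time, hence $\kappa u\equiv0$. If $u$ has a zero, it vanishes on that component of the boundary, hence so does $\kappa v$. The assumption on $\kappa$ now gives the second assertion.

For the first assertion, apply this argument locally at a first zero of the strict supersolution $(u,v)+\varepsilon e^{Ct}(1+x^2)(\nu,\mu)$, and let $\varepsilon\to0$. ∎

We will also glue supersolutions. Let $w_1$ be a bounded stationary supersolution on $\mathbb R\times E$, and let $w_2\geq0$ be one on $[x_0,\infty)\times E$, with $w_2>w_1$ at $x_0$. Take the initial datum equal to $w_1$ for $x\le x_0$ and to $\min(w_1,w_2)$ for $x\ge x_0$. Two applications of Proposition 2.1 show that the solution stays below this datum. It is therefore nonincreasing in time.

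**Remark 2.2.** Suppose that $\lambda(0)>0$ and that large multiples of $(\nu,\mu)$ are supersolutions. Small multiples of $\varphi_0$ are subsolutions. By monotone convergence, (H2) then reduces to the uniqueness of the positive $x$-independent steady state. In the setting of [BGT], this is their Theorem 2.1.

In [RTV] one has $g=0$, $\kappa=1$, $0<f(s)\le f'(0)s$ on $(0,1)$, $f(1)=0$ and $f<0$ on $(1,\infty)$. Testing with $W=(\nu/\mu,1)$ gives $\lambda(0)>0$. The function $kW$ is a supersolution for $k>1$ and a subsolution for $0<k<1$, and in neither case a solution. It cannot touch a steady state from above or from below, respectively. This gives uniqueness, for any section $\omega$.

**Lemma 2.3.** *Every solution with bounded nonnegative datum is bounded and satisfies $w\le W+o(1)$ uniformly as $t\to\infty$. Moreover, there are $L_0,\varepsilon_0,C_0>0$ with the following property. If $w(t_0,\cdot)\ge\varepsilon$ on $[x_0-L_0,x_0+L_0]\times E$, with $0<\varepsilon\le\varepsilon_0$, then $w(t,x_0)\ge\varepsilon/C_0$ for all $t\ge t_0$, and*

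$$w(t,x_0)\ge W-o(1)\quad\text{as }\ t-t_0-C_0|\log\varepsilon|\to\infty,$$

*uniformly in $w,t_0,x_0,\varepsilon$.*

*Proof.* The first assertion follows from (H2) by comparison. For the second, take $t_0=x_0=0$. Let $\phi=\cos(\pi x/2L_0)\,\varphi_0/\max\varphi_0$ for $|x|\le L_0$, and $\phi=0$ elsewhere. For $L_0$ large and $\varepsilon_0$ small, the function $\min(\varepsilon e^{\lambda(0)t/2},\varepsilon_0)\phi$ is a subsolution in $|x|<L_0$. It thus suffices to show that the solution starting from $\varepsilon_0\phi$ tends to $W$ locally uniformly.

We slide as in [RTV, Proposition 3.1]. This solution increases to a bounded steady state $U>\varepsilon_0\phi$. Small translates of $\varepsilon_0\phi$ still lie below $U$, hence so do small translates of $U$. Thus $U$ is independent of $x$, and $U=W$. ∎

### 2.2. The linearized operator and its correctors

The change of variables $x\mapsto\alpha^*x$, $t\mapsto\sigma(\alpha^*)^2t$ multiplies $a,\mathcal A,F$ by constants and preserves $\beta$. We therefore assume from now on that

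$$\alpha^*=\sigma=1 .$$

Undoing it changes $x_\infty$ and adds to $m(t)$ a term $O(1/t)$, which does not affect the theorems.

Write $c=c^*$, $\varphi=\varphi_1$, $z=x-ct$ and $\mathcal D=a\partial_z^2+c\partial_z+\mathcal A$. For $\varphi p$ admissible we have $(\mathcal D+r)(e^{-z}\varphi p)=e^{-z}\varphi\,\mathcal Lp$, where

$$
\mathcal L=a\partial_z^2+b\partial_z+\mathcal M,\qquad b=c-2a,\qquad
\mathcal Mp=\varphi^{-1}(\mathcal A+a+r-c)(\varphi p).
$$

Let $\overline p$ and $\|p\|$ denote the mean and the $L^2$ norm on $E$ for the probability measure with density $\varphi^2$. The operator $\mathcal M$ is self-adjoint for this measure, and $\mathcal M1=0$. The spectral gap, and the identity $c=\lambda'(1)=2\overline a$, give

$$
\|p-\overline p\|^2\le C\,\mathcal E(p),\quad\text{where }\mathcal E(p)=-\overline{p\,\mathcal Mp},\qquad\text{and}\qquad\overline b=0.\tag{2.1}
$$

Put $\chi(k)=\varphi_{1-k}/\varphi=\sum_j\chi_jk^j$, so that $\chi_0=1$. Then $\mathcal L(e^{kz}\chi(k))=\ell(k)e^{kz}\chi(k)$, where

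$$\ell(k)=\lambda(1-k)-c(1-k)=k^2-\beta k^3+\ell_4k^4+\cdots$$

is positive for $k\ne0$. For a function $P(t,z)$ define $\mathcal CP=\sum_{j=0}^4\chi_j\partial_z^jP$. Comparing powers of $k$ gives

$$
\mathcal L\,\mathcal CP=\mathcal C\big(\partial_z^2P-\beta\partial_z^3P+\ell_4\partial_z^4P\big)+O\Big(\sum_{j=5}^8|\partial_z^jP|\Big).\tag{2.2}
$$

In particular,

$$
(\partial_t-\mathcal L)\mathcal CP=P_t-P_{zz}+O\Big(\sum_{j=1}^4|\partial_z^jP_t|+\sum_{j=3}^8|\partial_z^jP|\Big),\tag{2.3}
$$

and $h=\mathcal Cz=z+\chi_1$ satisfies $\mathcal Lh=0$.

The adjoint $\mathcal L^*$ is obtained from $\mathcal L$ by replacing $\partial_z$ with $-\partial_z$. Define $\mathcal C^*$ from $\mathcal C$ in the same way. By (2.2), the functions

$$h_1=\mathcal C^*z,\qquad h_3=\mathcal C^*(z^3-6tz-6\beta t)$$

solve $(\partial_t+\mathcal L^*)h_j=0$ exactly. If $\rho$ and $(\partial_t-\mathcal L)\rho$ decay exponentially in $z$, it follows that

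$$
\frac d{dt}\int_{\mathbb R}\overline{\rho h_j}\,dz=\int_{\mathbb R}\overline{h_j\,(\partial_t-\mathcal L)\rho}\,dz,\qquad j=1,3.\tag{2.4}
$$

## 3. A Liouville-type lemma and the behavior at the diffusive scale

Let $\mathcal Q=(0,\infty)^2$ and $P_0(\xi)=\xi e^{-\xi^2/4}$.

**Lemma 3.1.** *Let $t_n\to\infty$. Assume that $\rho_n(t,z,y)$ is uniformly bounded, and that $(\partial_t-\mathcal L)\rho_n$ is Hölder continuous and uniformly $o(1/t_n)$, whenever $(t/t_n,z/\sqrt{t_n})$ stays in a compact subset of $\mathcal Q$. Then a subsequence of $\rho_n(t_n\tau,\sqrt{t_n}\,\xi,y)$ converges locally uniformly in $\mathcal Q\times E$ to a function $U(\tau,\xi)$ with $U_\tau=U_{\xi\xi}$.*

*Proof.* Put $R=\sqrt{t_n}$, and work in boxes of size comparable to $R^2\times R$, shrinking them finitely many times. Cut off the source and subtract the corresponding solution with zero data. That solution is $o(1)$ by the maximum principle. So we may assume that $\rho=\rho_n$ solves $\rho_t=\mathcal L\rho$.

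For a cutoff function $\theta(t,z)$,

$$
\frac12\frac d{dt}\int\theta^2\|\rho\|^2+\int\theta^2\big(\overline{a\rho_z^2}+\mathcal E(\rho)\big)
=\int\big(\theta\theta_t\|\rho\|^2-2\theta\theta_z\overline{a\rho\rho_z}-\theta\theta_z\overline{b\rho^2}\big).
$$

By (2.1), $|\overline{b\rho^2}|=|\overline{b(\rho-\overline\rho)(\rho+\overline\rho)}|\le C\|\rho\|\mathcal E(\rho)^{1/2}$. Hence

$$
\sup_t\int\theta^2\|\rho\|^2+\iint\theta^2\|\rho_z\|^2\le C\iint(|\theta\theta_t|+\theta_z^2)\|\rho\|^2 .
$$

Each $\partial_z^j\rho$ is again a solution. Iterating, we get $\sup_t\int\|\partial_z^j\rho\|^2dz\le C_jR^{1-2j}$. The Sobolev inequality in $z$ then gives $\|\partial_z^j\rho(t,z)\|\le C_jR^{-j}$.

For fixed $z$ we thus have $(\partial_t-\mathcal M)\partial_z^j\rho=O(R^{-j-1})$ in the norm $\|\cdot\|$. The spectral gap yields $\|\partial_z^j(\rho-\overline\rho)\|\le C_jR^{-j-1}$. Consequently

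$$\overline\rho_t=\overline{a\rho_{zz}}+\overline{b(\rho_z-\overline\rho_z)}=O(R^{-2}).$$

The rescaled means are therefore uniformly Lipschitz. The local estimates give equicontinuity in $y$, so $\rho-\overline\rho\to0$ uniformly. This proves compactness.

Finally, test the equation with $\mathcal C^*[\phi(t/R^2,z/R)]$, where $\phi\in C_c^\infty(\mathcal Q)$. The adjoint form of (2.3) shows that the limit solves the heat equation. ∎

**Lemma 3.2.** *Let $j\in\{1,2\}$. Let $U$ solve the heat equation in $\mathcal Q$, with $|U|\le C\tau^{-j-1/2}\xi e^{-\xi/\sqrt\tau}$ for $\tau\le1$. If $j=1$, then $U(1,\cdot)$ is a multiple of $P_0$. If $j=2$ and $\int_0^\infty\xi\,U(1,\xi)\,d\xi=\int_0^\infty\xi^3U(1,\xi)\,d\xi=0$, then $U(1,\cdot)=0$.*

*Proof.* The odd extension of $U$ solves the heat equation on the line. Its Fourier transform is $\widehat U=e^{-k^2\tau}\phi(k)$, with $\phi$ smooth and odd. The bound gives $|\partial_k^{2j}\widehat U|\le C\sqrt\tau$. Letting $\tau\to0$, we see that $\phi$ is a polynomial of degree at most $2j-1$. Both assertions follow. ∎

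Fix a solution $w$ as in Theorem 1.1, and put $p(t,z)=e^zw(t,z+ct)/\varphi$. Comparison with $Ce^{-\alpha x+\lambda(\alpha)t}\varphi_\alpha$, for $\alpha=1$ and $\alpha=2$, gives $p\le C$ and $p\le C(t)e^{-z}$. Since $w$ is bounded, we also have $p\le Ce^z$. Moreover,

$$
p_t-\mathcal Lp=-e^zG(w)/\varphi,\qquad 0\le e^zG(w)/\varphi\le Ce^{-\gamma z_+}p.\tag{3.1}
$$

**Proposition 3.3.** *There is $K_1$ such that, for large $t$,*

$$p\le Ct^{-3/2}(z_++\log t)\,e^{-z_+/\sqrt t}\qquad\text{for all }z,\tag{3.2}$$

$$p\ge z\,t^{-3/2}/C\qquad\text{for }K_1\log t\le z\le\sqrt t.\tag{3.3}$$

*The limit $I_\infty=\lim_{t\to\infty}\int\overline{ph_1}\,dz$ exists and is positive. Locally uniformly in $\xi>0$,*

$$t\,p(t,\sqrt t\,\xi)\to\frac{I_\infty}{2\sqrt\pi}P_0(\xi).\tag{3.4}$$

*Proof.* Choose a smooth function $B>0$ on $[-\frac12,\infty)$, with $B=\cos2\xi$ for $|\xi|\le\frac12$ and $B=e^{-\xi}$ for $\xi\ge1$. The expression $-B''-\frac\xi2B'-\frac32B$ exceeds $1$ on $[-\frac12,\frac12]$ and equals $\frac12(\xi-5)e^{-\xi}$ for $\xi\ge1$. Hence, for $K_0$ large and then $\xi_0>0$ small,

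$$\tfrac{K_0}2P_0-B''-\tfrac\xi2B'-\tfrac32B\ge(1+|\xi|)e^{-\xi}/C\qquad\text{for }\xi\ge-\xi_0.$$

With $\xi=z/\sqrt t$ and $\varepsilon(t)=\frac4\gamma t^{-1/2}\log t$, set

$$P^\pm=t^{-1}\big[(1\mp K_0\varepsilon)P_0(\xi)\pm\varepsilon B(\xi)\big].$$

The function $t^{-1}P_0(\xi)$ solves the heat equation, and $\dot\varepsilon=-(1+o(1))\varepsilon/2t$. The error in (2.3) is $O(t^{-5/2}(1+|\xi|)e^{-\xi})$. So, for $t\ge t_0$ large and $\xi\ge-\xi_0$,

$$\pm(\partial_t-\mathcal L)\mathcal CP^\pm\ge\varepsilon t^{-2}(1+|\xi|)e^{-\xi}/C.$$

Also

$$\mathcal CP^\pm=t^{-3/2}\Big[(1+o(1))\,ze^{-\xi^2/4}\pm\big(\tfrac4\gamma+o(1)\big)B(\xi)\log t\Big].$$

In the region $z\ge-2\log t$ we have $\mathcal CP^+\ge t^{-3/2}e^{-\xi}$, and on its boundary $p\le Ct^{-2}$. A large multiple of $\mathcal CP^+$ thus dominates $p$ at $t_0$ and on the boundary, hence throughout the region. Together with $p\le Ce^z$, this gives (3.2).

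In the region $z\ge\frac3\gamma\log t$ we have $e^{-\gamma z}\le t^{-3}$. There $\mathcal CP^-$ is a subsolution of $q_t=\mathcal Lq-Ce^{-\gamma z}q$, while $p$ is a supersolution by (3.1). The function $\mathcal CP^-$ is negative on the boundary, and negative for large $z$ at time $t_0$. Since $p(t_0,\cdot)>0$, a small multiple of $\mathcal CP^-$ lies below $p$. This gives (3.3).

By (3.2), the source in (3.1) is bounded by $C\min\{e^z,\ t^{-3/2}(z_++\log t)e^{-\gamma z_+}\}$. So (2.4) gives $\frac d{dt}\int\overline{ph_1}=O(t^{-3/2}\log^3t)$, and $I_\infty$ exists.

For any sequence $t_n\to\infty$, Lemma 3.1 applies to $t_np$. By (3.2) and Lemma 3.2 with $j=1$, each limit at $\tau=1$ is a multiple of $P_0$. The multiple is positive by (3.3). By dominated convergence, the first moment of the limit is $I_\infty$. Since $\int_0^\infty\xi P_0=2\sqrt\pi$, we obtain (3.4). ∎

**Corollary 3.4.** *There are $K,K'\ge2$ such that $w\to W$ uniformly in $|x|\le ct-K\log t$ as $t\to\infty$, and $p\ge t^{-K'}$ for $-K\log t\le z\le\sqrt t$ and large $t$.*

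*Proof.* For large $x>0$ define $t_x$ by $x=ct_x+2K_1\log t_x$. By (3.3), there is $K_2$ with $w(t_x,\cdot)\ge t_x^{-K_2}$ on $[x-L_0,x+L_0]\times E$.

If $x\le ct-K\log t$, then $t-t_x\ge(K/c)\log t$. Lemma 2.3 gives the convergence when $K>cC_0K_2$. For bounded $x$, apply the lemma with $t_0=1$. Negative $x$ are treated by symmetry.

If $-K\log t\le z\le2K_1\log t$, then $t_x\le t$, so $w(t,x)\ge t^{-K_2}/C_0$. With (3.3), this gives the lower bound on $p$. ∎

## 4. The critical wave, an approximate solution and barriers

### 4.1. The critical wave

**Proposition 4.1.** *There is a solution of $\mathcal D\Phi+F(\Phi)=0$ with $\Phi'<0$ and $\Phi(-\infty)=W$ such that, for some $A,\delta_0>0$,*

$$\Phi=Ae^{-z}\varphi\,\big(h+O(e^{-\delta_0z})\big)\qquad\text{as }z\to+\infty.\tag{4.1}$$

*The first $z$-derivative of the remainder is also $O(e^{-\delta_0z})$.*

*Proof.* Let $\psi=e^{-\gamma z/2}\chi(-\gamma/2)$, so that $\mathcal L\psi=\ell(-\gamma/2)\psi>0$. For $k$ large, $e^{-z}\varphi(h+k)$ is a decreasing supersolution on $z\ge0$ and exceeds $W$ at $z=0$. Glue it with $W$. The solution of $w_t=\mathcal Dw+F(w)$ with the glued datum is nonincreasing in $t$ and in $z$.

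Since $G(s)\le Cs_+^{1+\gamma}$, the function $e^{-z}\varphi(h+\psi-k')$ is a subsolution on $z\ge z_0$ and lies below the datum there. Here $z_0$ is large and independent of $k'\ge0$. Choose $k'$ so that this function is negative at $z_0$.

The solution then converges to a positive nonincreasing steady state $\Phi$, for which $R=e^z\Phi/\varphi-h$ is bounded on $z\ge z_0$. By (H2), $\Phi(-\infty)=W$. By the strong maximum principle, $\Phi'<0$.

We have $|\mathcal LR|\le Ce^{-\gamma z/2}$. For $C$ large and any $\varepsilon>0$, the functions $\pm R+C\psi-\varepsilon h$ are subsolutions for $\mathcal L$ and tend to $-\infty$. On any half-cylinder they attain their maximum at its left end. Therefore

$$O(z):=\operatorname*{osc}_{[z,\infty)\times E}R\ \le\ \operatorname*{osc}_{\{z\}\times E}R+Ce^{-\gamma z/2}.$$

Next, there are $\vartheta<1$ and $C$ such that every $q$ on $[-1,1]\times E$ satisfies

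$$\operatorname*{osc}_{\{0\}\times E}q\le\vartheta\operatorname*{osc}_{[-1,1]\times E}q+C\sup|\mathcal Lq|.$$

Otherwise the local estimates would produce a nonconstant solution of $\mathcal Lq=0$ with an interior maximum.

Hence $O(z+1)\le\vartheta\, O(z)+Ce^{-\gamma z/2}$, and $R$ converges exponentially to a constant $k_0$. The local estimates give the same decay for $R'$. Replacing $\Phi$ by $\Phi(\cdot-k_0)$ gives (4.1) with $A=e^{k_0}$. ∎

Fix any $\delta>0$ smaller than $\delta_0$, $\gamma/2$, $1/(K+1)$ and $c/\max a$. Define

$$\varpi_0(z)=e^{-z_+-\delta z},\qquad\varpi_1(z)=(1+z_+)e^{-z_+},\qquad\mathcal D_\Phi=\mathcal D+F'(\Phi).$$

Then $\mathcal D_\Phi\Phi'=0$ and $|\Phi'|\le C\varpi_1$, while $|\Phi'|\asymp\varpi_1$ on $z\ge0$. Fix also a smooth function $\theta(z)$ equal to $0$ for $z\le0$ and to $1$ for $z\ge1$.

**Lemma 4.2.** *There are admissible functions $\Theta_0,\Theta_1$, with $\Theta_1=0$ for $z\le0$, such that*

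$$-\mathcal D_\Phi\Theta_0\ge\varpi_0,\qquad\Theta_0\asymp\varpi_0+\varpi_1,\qquad|\Theta_0'|\le C\Theta_0,$$

$$-\mathcal D_\Phi\Theta_1\ge\varpi_1-C\varpi_0,\qquad|\Theta_1|+|\Theta_1'|\le C(1+z_+)^2\varpi_1 .$$

*Proof.* As $z\to+\infty$ we have $F'(\Phi)=r+o(e^{-\gamma z/2})$, and $\mathcal L\mathcal Cz^3=6z+O(1)$. So we may take for $\Theta_1$ a large multiple of $-\theta e^{-z}\varphi\,\mathcal Cz^3$.

To construct $\Theta_0$, we first find a strict supersolution. For large $z$, the function $e^{-z}\varphi-e^{-(1+\delta)z}\varphi_{1+\delta}$ is a positive supersolution for $\mathcal D_\Phi$, and it is $o(|\Phi'|)$. Glue a large multiple of it with $|\Phi'|$, and solve $q_t=\mathcal D_\Phi q$ with the glued datum.

The solution is nonincreasing in time. It satisfies $0<q<|\Phi'|$ for $t>0$, whereas its datum equals $|\Phi'|$ on a half-cylinder. So it is not stationary, and the strong maximum principle gives $q_t<0$. Thus $\Theta_*=q(1,\cdot)$ satisfies $-\mathcal D_\Phi\Theta_*>0$ everywhere, and $\Theta_*+|\Theta_*'|\le C\varpi_1$.

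The principal eigenvalue of $\mathcal A+F'(W)$ is nonpositive. Otherwise, adding to $W$ a small multiple of the eigenfunction would give a subsolution, against (H2). Hence the principal eigenvalue of $\mathcal A+a\delta^2+F'(W)$ is at most $\delta^2\max a<c\delta$. Let $\psi_\delta>0$ be its eigenfunction, and put

$$\Theta^\flat=(1-\theta)e^{-\delta z}\psi_\delta-\theta e^{-(1+\delta)z}\varphi_{1+\delta}.$$

Then $-\mathcal D_\Phi\Theta^\flat\ge\varpi_0/C$ for large $|z|$. We take $\Theta_0=k_1\Theta^\flat+k_2\Theta_*+k_3|\Phi'|$, choosing $k_1,k_2,k_3$ large in this order. ∎

### 4.2. The approximate solution

Define $x_\infty$ by $2\sqrt\pi Ae^{x_\infty}=I_\infty$. Write $m(t)=ct+s(t)$, where

$$s(t)=-\tfrac32\log t+x_\infty+\frac{s_1}{\sqrt t}+s_2\frac{\log t}t,\qquad s_1=-3\sqrt\pi,\quad s_2=\tfrac98(5-6\log2+\beta).$$

Put $\zeta=z-s(t)$. In this subsection $\xi=\zeta/\sqrt t$.

Let $\mathcal H_j=\partial_\xi^2+\frac\xi2\partial_\xi+\frac{j+1}2$, so that $\mathcal H_1P_0=0$. Lemma A.1 provides functions $P_1,P_2,P_3$ on $[0,\infty)$, with Gaussian decay of all derivatives and $P_j(0)=P_j'(0)=0$, that solve

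$$
\begin{aligned}
\mathcal H_2P_1&=\beta P_0'''+\tfrac32P_0'-\tfrac{s_1}2P_0,\\
\mathcal H_3P_2&=-s_2P_0,\\
\mathcal H_3P_3&=P_2+\beta P_1'''-\ell_4P_0''''+\tfrac32P_1'+\tfrac{s_1}2(P_0'-P_1)+s_2P_0 .
\end{aligned}\tag{4.2}
$$

Set

$$P(t,\zeta)=\sqrt t\,P_0(\xi)+P_1(\xi)+t^{-1/2}\big(P_2(\xi)\log t+P_3(\xi)\big),$$

$$\Psi(t,\zeta)=\Phi(\zeta)+A\,\theta(\zeta)e^{-\zeta}\varphi\,\mathcal C(P-\zeta).$$

On $\zeta\ge0$, the function $P-\zeta$ and each of its derivatives are $O((1+\zeta)^3/t)$. Therefore

$$\Psi=\Phi\ \text{ for }\zeta\le0,\qquad|\Psi-\Phi|\le Ct^{-1}(1+\zeta)^3e^{-\zeta}\ \text{ for }\zeta\ge0.\tag{4.3}$$

For $\zeta\ge1$ and large $t$, (4.1) gives

$$\Psi=Ae^{-\zeta}\varphi\,\big(\zeta e^{-\xi^2/4}+O(e^{-\xi})\big),\qquad\Psi_\zeta=-\Psi+O(e^{-\zeta}).\tag{4.4}$$

In particular $|\Psi|+|\Psi_\zeta|\le C\varpi_1$ everywhere, and $\Psi\asymp\varpi_1$ for $\zeta\le\sqrt t$.

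**Lemma 4.3.** *For large $t$, the residual $\mathcal R=\Psi_t-\dot s\Psi_\zeta-\mathcal D\Psi-F(\Psi)$ satisfies*

$$|\mathcal R|\le Ct^{-1}\varpi_0+Ct^{-2}\log t\;e^{-\zeta-\xi}\mathbf 1_{\zeta\ge0}\le C\big(t^{-1}\varpi_0+t^{-2}\varpi_1\big).\tag{4.5}$$

*Proof.* For $\zeta\le1$ we have $\mathcal R=O(1/t)$. For $\zeta\ge1$ write $\Psi=\Phi_1+Ae^{-\zeta}\varphi\,\mathcal CP$, where $\Phi_1=\Phi-Ae^{-\zeta}\varphi h$. Since $(\mathcal D+r)\Phi_1=G(\Phi)$,

$$\mathcal R=-\dot s\Phi_1'+G(\Psi)-G(\Phi)+Ae^{-\zeta}\varphi\,\big(\partial_t-\mathcal L-\dot s(\partial_\zeta-1)\big)\mathcal CP.$$

By (4.1) and (4.3), the first term and the difference $G(\Psi)-G(\Phi)$ are $O(\varpi_0/t)$. By (2.2), the last term is $Ae^{-\zeta}\varphi\,(\mathcal CS+O(t^{-2}e^{-\xi}))$, where

$$S=P_t-\partial_\zeta^2P+\beta\partial_\zeta^3P-\ell_4\partial_\zeta^4P+\Big(\frac3{2t}+\frac{s_1}{2t^{3/2}}+s_2\frac{\log t-1}{t^2}\Big)(P_\zeta-P).$$

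The coefficient of $t^{-1/2}$ in $S$ is $-\mathcal H_1P_0=0$. The coefficients of $t^{-1}$, $t^{-3/2}\log t$ and $t^{-3/2}$ vanish by the three equations (4.2), respectively. The remaining terms and their $\zeta$-derivatives are $O(t^{-2}\log t\;e^{-\xi})$. This proves the first bound.

For the second, distinguish the cases $\delta\zeta\le\frac12\log t$ and $\delta\zeta\ge\frac12\log t$. ∎

### 4.3. Sub- and supersolutions near the front

The next result carries an estimate from the curve $\zeta=\eta\sqrt t$ to the front, with no loss in the rate. We regard $w$ as a function of $(t,\zeta)$.

**Proposition 4.4.** *There are $\eta\in(0,\frac12)$, $T_1$ and $C$ with the following property. Let $\Lambda,T_2\ge T_1$, and suppose that*

$$|w/\Psi-1|\le\Lambda/(10t)\qquad\text{for }\zeta=\eta\sqrt t,\quad T_1\le t\le T_2.$$

*Then*

$$|w-\Psi|\le C\min(1,\Lambda/t)\,(\varpi_0+\varpi_1)(\zeta)\qquad\text{for }\zeta\le\eta\sqrt t,\quad T_1\le t\le T_2 .$$

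*Proof.* We choose $M$ large, then $\varepsilon$ and $\eta$ small, then $L_1\geq 1$ large, and finally $T$ large. Until the last step, $C$ is independent of these parameters and of $\Lambda,T_2$. The symbol $o(1)$ refers to $T\to\infty$, uniformly in $t\ge T$ and in $\Lambda$.

Put $T_1=Te^{T^{1/3}}$. For $t\ge T$ define

$$Y=\min(1,\Lambda/t),\qquad X=Y+\big(\log(T_1/t)\big)_+,\qquad L=L_1+\delta^{-1}\log(t/T),\qquad Z=\varepsilon e^{-\delta L}.$$

Then

$$Y\le X\le T^{1/3}+1,\qquad|\dot X|,|\dot Y|\le Y/t,\qquad Z\le\varepsilon Y,\qquad 1/t=o(Z).$$

Let $\Theta=Z\Theta_0+MYt^{-1}\Theta_1$, and set

$$w^\pm(t,\zeta)=(\Psi\pm\Theta)(t,\zeta'),\qquad\zeta'=\zeta\mp X(t).$$

We compare $w$ with $w^\pm$ in the regions $T\le t\le T_2$, $\zeta'\ge-L(t)$, $\zeta\le\eta\sqrt t$. There $\zeta'\le2\eta\sqrt t$. The corners at $t=T_1$ and $t=\Lambda$ are handled by comparing on successive time intervals. In Step 1 all functions are evaluated at $\zeta'$.

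*Step 1: the differential inequalities.* Lemma 4.2 gives

$$|\Theta|+|\Theta_\zeta|+t|\Theta_t|\le CZ\varpi_0+C(\varepsilon+M\eta^2)Y\varpi_1 .$$

We have $Z\varpi_0\le\varepsilon$ for $-L\le\zeta'\le0$, and $Z\varpi_0\le\varepsilon Y\varpi_1$ for $\zeta'\ge0$. Taking $\varepsilon+M\eta^2$ small, we obtain

$$|\Theta|\le\Psi/10,\qquad\text{and}\qquad|\Theta|\le Y\Psi/10\ \text{ for }\zeta'\ge0.\tag{4.6}$$

The residual of $w^\pm$ in (1.1) equals

$$\mathcal R\mp\dot X\Psi_\zeta\pm\big(\Theta_t-(\dot s\pm\dot X)\Theta_\zeta-\mathcal D_\Phi\Theta\big)-J,$$

where $J=F(\Psi\pm\Theta)-F(\Psi)\mp F'(\Phi)\Theta$. We have $|J|\le C(|\Psi-\Phi|+|\Theta|)^\gamma|\Theta|$.

For $\zeta'\le0$, we have $\Psi=\Phi$ and $|\Theta|\le CZ\varpi_0\le C\varepsilon$. For $\zeta'\ge0$, we have $|\Psi-\Phi|+|\Theta|\le CZ(1+\zeta')^3e^{-\zeta'}$. In both cases $|J|\le C\varepsilon^\gamma Z\varpi_0$.

By Lemma 4.2 and (4.5), $\pm$ the residual is therefore at least

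$$\big(1-C\varepsilon^\gamma-o(1)\big)Z\varpi_0+\big(M-C-C(\varepsilon+M\eta^2)\big)Yt^{-1}\varpi_1 .$$

This is nonnegative for our choice of parameters.

*Step 2: the right boundary.* By (3.4), (4.4) and the choice of $x_\infty$, we have $w/\Psi\to1$ along $\zeta=\eta\sqrt t$. With the hypothesis, this gives $|w/\Psi-1|\le Y/10$ on that curve for $T\le t\le T_2$.

By (4.4), $\Psi_\zeta/\Psi\le-\frac12$ between $\zeta$ and $\zeta'$. Using (4.6) and $X\ge Y$, we get

$$w^+\ge e^{Y/2}(1-Y/10)\Psi(t,\zeta)\ge w,\qquad w^-\le e^{-Y/2}(1+Y/10)\Psi(t,\zeta)\le w.$$

*Step 3: the left boundary.* At $\zeta'=-L$ we have $\Theta\ge\varepsilon/C$. Choose $L_1$ so that $\Phi(-L_1)\ge W-\varepsilon/2C$. Then $w^+\ge W+\varepsilon/2C\ge w$ by Lemma 2.3.

For the subsolution, $w^-\le W-\varepsilon/C$, and the boundary lies at $z=s-L-X$. Here

$$L+X\ge T^{1/3}+(\delta^{-1}-1)\log(t/T)\ge K\log t,\qquad L+X-s=O(t^{1/3}).$$

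So $0\le x\le ct-K\log t$ on this boundary, and Corollary 3.4 gives $w\ge w^-$.

*Step 4: the initial time.* At $t=T$ we have $X=T^{1/3}+1$ and $\zeta'\ge-L_1$. By (4.6), $w^+\ge e^{-\zeta'_+}/C$. On the other hand,

$$w\le Ce^{-z}\le Ce^{L_1}T^{3/2}e^{-T^{1/3}}e^{-\zeta'_+}.$$

Thus $w\le w^+$.

For $w^-$ we use Corollary 3.4 twice. Where $z\le-K\log T$, we have $w\ge W-o(1)$, while $w^-\le\Phi(-L_1)+o(1)$ because $\Theta_0>0$. Since $\Phi(-L_1)<W$, the order holds there. Where $z\ge-K\log T$, we have $w\ge T^{-K'}e^{-z}\varphi$, while $w^-\le2\Psi(T,\zeta')\le Ce^{-T^{1/3}}e^{-z}$. Thus $w\ge w^-$.

*Step 5: conclusion.* By Proposition 2.1, $w^-\le w\le w^+$ in the respective regions. For $t\ge T_1$ we have $X=Y\le1$, so $|w^\pm-\Psi|\le CY(\varpi_0+\varpi_1)$ on $1-L\le\zeta\le\eta\sqrt t$. For $\zeta\le1-L$ we have $Y\varpi_0\ge\varepsilon e^{-\delta}$, and the estimate holds because $w$ and $\Psi$ are bounded. ∎

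## 5. The position of the front and the rate of convergence

Fix $\eta$ and $T_1$ as in Proposition 4.4, with $T_1$ as large as needed. In the variables $(t,z)$, put $\rho=e^z(w-\Psi)/\varphi$. Then

$$\mathcal S:=\rho_t-\mathcal L\rho=-e^z\big(G(w)-G(\Psi)+\mathcal R\big)/\varphi .$$

Recall that $e^z\asymp t^{-3/2}e^\zeta$. Define

$$n(t)=t^2\max\big\{|\rho(t,z,y)|:\ \eta/2\le z/\sqrt t\le10,\ y\in E\big\},\qquad\mathcal N(t)=\max\big\{1,\max_{[T_1,t]}n\big\}.$$

By (3.2) and (4.4), $\mathcal N(t)=O(t)$. We will show that $\mathcal N$ is bounded.

**Proof of Theorem 1.1.**

*Step 1: global bounds in terms of $\mathcal N$.* We claim that, for $t\ge T_1$,

$$|\rho|\le C\mathcal N(t)\,t^{-5/2}\begin{cases}(1+\zeta)e^{-\zeta/\sqrt t},&\zeta\ge0,\\ e^{(1-\delta)\zeta},&\zeta\le0,\end{cases}\tag{5.1}$$

$$|\mathcal S|\le C\mathcal N(t)\,t^{-5/2}e^{-\delta|\zeta|}+Ct^{-7/2}\log t\;e^{-\zeta/\sqrt t}\mathbf 1_{\zeta\ge0}.\tag{5.2}$$

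On $\zeta=\eta\sqrt t$ we have $|w/\Psi-1|\le C\mathcal N(t)/t$. Proposition 4.4, with $T_2=t$ and $\Lambda=T_1+10C\mathcal N(t)$, gives (5.1) for $\zeta\le\eta\sqrt t$. It also gives $w\le C\varpi_1$ in that region; beyond it, this bound follows from (3.2).

For $\zeta\ge\eta\sqrt t$ and $z\le10\sqrt t$, (5.1) follows from the definition of $\mathcal N$.

For $z\ge10\sqrt t$, the bounds $w,|\Psi|\le Ce^{-z}$ and (4.5) give $|\mathcal S|\le Ct^{-7/2}\log t\;e^{-z/\sqrt t}$. In the same region, (2.3) gives

$$(\partial_t-\mathcal L)\,\mathcal C\big(t^{-2}e^{-z/\sqrt t}\big)\ge t^{-3}e^{-z/\sqrt t}.$$

On any interval $[T_1,t']$ we may therefore compare $\pm\rho$ with $C\mathcal N(t')\,\mathcal C(t^{-2}e^{-z/\sqrt t})$. The order at time $T_1$ follows from (3.2) and (4.4). This completes the proof of (5.1).

Finally, $|G(w)-G(\Psi)|\le C\varpi_1^\gamma|w-\Psi|$. With (5.1) and (4.5), this gives (5.2).

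*Step 2: two moments.* Let $I_j(t)=\int\overline{\rho h_j}\,dz$. By (4.4), Proposition 3.3 and the choice of $x_\infty$,

$$\lim_{t\to\infty}I_1(t)=I_\infty-2\sqrt\pi Ae^{x_\infty}=0 .$$

We have $|h_1|\le C(1+|z|)$, $|h_3|\le C(1+|z|)(t+z^2)$ and $z=\zeta+O(\log t)$. So (2.4) and (5.2) give

$$|I_1'|\le C\mathcal N(t)\,t^{-5/2}\log t,\qquad|I_3'|\le C\mathcal N(t)\,t^{-3/2}\log t.\tag{5.3}$$

*Step 3: $\mathcal N$ is bounded.* Suppose that it is not. Choose $t_k'\to\infty$ with $n(t_k')=\mathcal N(t_k')$. Let $t_k$ maximize $\mathcal N(t)t^{-5/4}$ on $[t_k',\infty)$; it exists because $\mathcal N=O(t)$.

We have $n(t_k)=\mathcal N(t_k)$. Otherwise $t_k>t_k'$ and $\mathcal N$ would be constant near $t_k$, so a slightly earlier time would give a larger quotient. Put $\mathcal N_k=\mathcal N(t_k)$. Then $\mathcal N_k\to\infty$, and

$$\mathcal N(t)\le\mathcal N_k\max\{1,(t/t_k)^{5/4}\}\qquad\text{for all }t\ge T_1 .$$

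Integrate the first inequality of (5.3) over $[t_k,\infty)$ and the second over $[T_1,t_k]$. Using dominated convergence for the second, we find

$$t_kI_1(t_k)/\mathcal N_k=O(t_k^{-1/2}\log t_k)\to0,\qquad I_3(t_k)/\mathcal N_k\to0.\tag{5.4}$$

By (5.1) and (5.2), Lemma 3.1 applies to $t_k^2\rho/\mathcal N_k$. A subsequence converges after rescaling to a solution $U$ of the heat equation, and

$$\max_{\eta/2\le\xi\le10}|U(1,\xi)|=1,\qquad|U|\le C\tau^{-5/2}\xi e^{-\xi/\sqrt\tau}\quad\text{for }\tau\le1 .$$

The bound (5.1) allows us to pass to the limit in (5.4). This gives

$$\int_0^\infty\xi\,U(1,\xi)\,d\xi=\int_0^\infty(\xi^3-6\xi)\,U(1,\xi)\,d\xi=0.$$

Lemma 3.2 with $j=2$ yields $U(1,\cdot)=0$, a contradiction.

*Step 4: conclusion.* Now (5.1) gives

$$|w-\Psi|\le Ct^{-1}(\varpi_0+\varpi_1)(\zeta)\qquad\text{for all }\zeta\text{ and }t\ge T_1.\tag{5.5}$$

Together with (4.3), this proves (ii), since $\delta$ can be taken arbitrarily small.

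On $z\ge-K\log t$, the bound in (ii) is $O(t^{K\delta-1})$, which tends to $0$. On $0\le x\le ct-K\log t$, both $w$ and $\Phi(x-m(t))$ tend uniformly to $W$, by Corollary 3.4 and because $K\ge2$. This proves (i). ∎

**Proof of Theorem 1.2.**

(i) Suppose that $\sup_{x\ge0}|w(t_k,x)-\Phi(x-m(t_k)-X_k)|=o(1/t_k)$ for some $t_k\to\infty$ and $X_k\in\mathbb R$. Take $x=m(t_k)$. Theorem 1.1(ii) and $\Phi'<0$ give $X_k=O(1/t_k)$.

By (5.5) it follows that, for each $\zeta\ge1$,

$$\limsup_{k\to\infty}\,t_k|\Psi(t_k,\zeta)-\Phi(\zeta)|\le C\zeta e^{-\zeta},$$

with $C$ independent of $\zeta$. But the definition of $\Psi$ gives

$$t(\Psi-\Phi)\to Ae^{-\zeta}\varphi\;\mathcal C\big(-\tfrac14\zeta^3+\tfrac12P_1''(0)\zeta^2\big)\qquad\text{as }t\to\infty.$$

These two statements are incompatible for large $\zeta$.

(ii) Let $-2\lambda_1<0$ be the principal eigenvalue in the statement, and $\psi>0$ its eigenfunction. Consider the region $-ct/2\le x\le m(t)-L$. For $L$ and $t$ large, both $w$ and $\Phi(x-m(t))$ are uniformly close to $W$ there, by Theorem 1.1(i) and Corollary 3.4. Their difference $q$ therefore satisfies

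$$q_t-aq_{xx}-\mathcal Aq-Vq=\dot s\Phi'=O(1/t),\qquad\text{with }V\le F'(W)+\lambda_1 .$$

It is bounded, and it is $O(1/t)$ on $x=m(t)-L$. For $k>0$ small and $C$ large, comparison gives

$$|q|\le C\big(t^{-1}+e^{-k(x+ct/2)}\big)\psi .$$

The right side is $O(1/t)$ on $x\ge0$. The region $x\ge m(t)-L$ is covered by Theorem 1.1(ii).

In the model of [RTV] with $f'(1)<0$, the quadratic form of $\mathcal A+F'(W)$ is negative on every nonzero pair. This gives the last assertion. ∎

**Remark 5.1.** The term $\beta$ is present already in the model of [RTV]. Return to the original variables. Take $D>2d$, and let $\omega$ be the ball of radius $R_M=ND\nu/((D-2d)\mu)$, which maximizes the speed by [RTV, Theorem 1.2]. Then $\alpha^*=\sqrt{f'(0)/(D-d)}$. Indeed, at this value the eigenfunction is proportional to $W$, and the choice of $R_M$ gives $\lambda'=\lambda/\alpha$.

Let $e(k)$ be the principal eigenvalue of $\mathcal A+k\mathbf 1_{\overline\omega}$. Then $\lambda(\alpha)=D\alpha^2+e\big(f'(0)-(D-d)\alpha^2\big)$, so

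$$\lambda'''(\alpha^*)=4(D-d)^2\alpha^*\big(3e''(0)-2f'(0)e'''(0)\big).$$

Second order perturbation theory gives $e''(0)>0$, since $\mathbf 1_{\overline\omega}W$ is not proportional to $W$. Neither $e$ nor $R_M$ depends on $f$. Hence $\beta\ne0$ for all but at most one value of $f'(0)$.

## Appendix A. Solvability of the profile equations

Let $\Gamma=e^{-\xi^2/4}$. Let $\mathcal G$ be the class of smooth functions $\Gamma Y$ on $[0,\infty)$ such that $Y$ and each of its derivatives grow at most polynomially. Write $\langle\cdot,\cdot\rangle$ for the scalar product of $L^2(0,\infty)$. Put $H_2=\xi^2-2$ and $H_3=\xi^3-6\xi$.

**Lemma A.1.** *For $s_1=-3\sqrt\pi$ and $s_2=\frac98(5-6\log2+\beta)$, the equations (4.2) have solutions $P_j\in\mathcal G$ with $P_j(0)=P_j'(0)=0$.*

*Proof.* For $j=2,3$ we have

$$\mathcal H_j(\Gamma Y)=\Gamma\big(Y''-\tfrac\xi2Y'+\tfrac j2Y\big),\qquad H_j\,\mathcal H_j(\Gamma Y)=\big(\Gamma(Y'H_j-YH_j')\big)'.$$

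Let $R\in\mathcal G$, and let $Q=\Gamma Y$ solve $\mathcal H_jQ=R$ with $Q(0)=Q'(0)=0$. Then

$$Q\in\mathcal G\quad\Longleftrightarrow\quad\langle R,H_j\rangle=0.\tag{A.1}$$

Necessity follows by integrating the second identity. Conversely, the condition gives $\Gamma H_j^2(Y/H_j)'=-\int_\xi^\infty RH_j$. So $Y$ and $Y'$ grow polynomially, and the equation controls the higher derivatives.

Direct integration gives the following scalar products.

| | $P_0$ | $P_0'$ | $P_0'''$ |
|---|---|---|---|
| $1$ | $2$ | $0$ | $0$ |
| $H_2$ | $4$ | $-4\sqrt\pi$ | $0$ |
| $H_3$ | $0$ | $-12$ | $-18$ |

Since $H_3'=3H_2$ and $H_3(0)=0$, we also have $\langle P_0'''',H_3\rangle=0$.

For the first equation of (4.2), condition (A.1) reads $-6\sqrt\pi-2s_1=0$, which holds. The second equation is solved by $P_2=-\frac{s_2}6\xi^3\Gamma$, and $\langle P_2,H_3\rangle=-8\sqrt\pi\,s_2$.

For the third equation we need three moments of $P_1$. Integrating its equation gives $\int P_1=3\sqrt\pi$. Applying (A.1) to $\mathcal H_3P_1=\mathcal H_2P_1+\frac12P_1$ gives $\langle P_1,H_3\rangle=36(1+\beta)$. We claim that

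$$\langle P_1,H_2\rangle=6\sqrt\pi\,(1+2\log2+\beta).\tag{A.2}$$

The function $2\Gamma''''+3\Gamma''$ vanishes at $0$ with its derivative. It is mapped by $\mathcal H_2$ to $P_0'''$, and its scalar product with $H_2$ is $6\sqrt\pi$. Thus $P_1=\beta(2\Gamma''''+3\Gamma'')+\Gamma Y$, where

$$Y''-\tfrac\xi2Y'+Y=\tfrac32\big(1-\tfrac{\xi^2}2\big)+\tfrac{3\sqrt\pi}2\,\xi,\qquad Y(0)=Y'(0)=0 .$$

The function $V=Y''$ satisfies $V(0)=\frac32$ and $(\Gamma V')'=-\frac32\Gamma$. Hence $\Gamma V'=\frac32\Sigma$, where $\Sigma(\xi)=\int_\xi^\infty\Gamma$. Since $\Gamma H_2=4\Gamma''$, integration by parts gives

$$\langle\Gamma Y,H_2\rangle=4\int_0^\infty\Gamma V=6\sqrt\pi+6\int_0^\infty\frac{\Sigma^2}\Gamma .$$

Writing $\Sigma(\xi)=\xi\int_1^\infty e^{-\xi^2k^2/4}\,dk$, we find

$$\int_0^\infty\frac{\Sigma^2}\Gamma=2\sqrt\pi\int_1^\infty\!\!\int_1^\infty\frac{dl\,dk}{(k^2+l^2-1)^{3/2}}=2\sqrt\pi\int_1^\infty\frac{dk}{k(k+1)}=2\sqrt\pi\log2 .$$

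This proves (A.2).

Finally, $\langle P_1''',H_3\rangle=-6\int P_1=-18\sqrt\pi$ and $\langle P_1',H_3\rangle=-3\langle P_1,H_2\rangle$. The scalar product of $H_3$ with the right side of the third equation of (4.2) is therefore

$$\sqrt\pi\,\big[-8s_2-18\beta-27(1+2\log2+\beta)+72+54\beta\big]=\sqrt\pi\,\big[-8s_2+9(5-6\log2+\beta)\big]=0 .$$

By (A.1), $P_3\in\mathcal G$. ∎

## References

[AHR] J. An, C. Henderson, L. Ryzhik, *Front location determines convergence rate to traveling waves*, arXiv:2307.09523.

[AS] M. Avery, A. Scheel, *Universal selection of pulled fronts*, Comm. Amer. Math. Soc. 2 (2022).

[BBD] J. Berestycki, É. Brunet, B. Derrida, *Exact solution and precise asymptotics of a Fisher-KPP type front*, arXiv:1705.08416.

[BGT] B. Bogosel, T. Giletti, A. Tellini, *Propagation for KPP bulk-surface systems in a general cylindrical domain*, arXiv:2006.14224.

[BH] E. Bouin, C. Henderson, *The Bramson delay in a Fisher-KPP equation with log-singular non-linearity*, arXiv:2009.00698.

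[Bra] M. Bramson, *Convergence of solutions of the Kolmogorov equation to travelling waves*, Mem. Amer. Math. Soc. 44 (1983).

[BRR] H. Berestycki, J.-M. Roquejoffre, L. Rossi, *The influence of a line with fast diffusion on Fisher-KPP propagation*, J. Math. Biol. 66 (2013).

[Bru] É. Brunet, *Some aspects of the Fisher-KPP equation and the branching Brownian motion*, habilitation thesis, UPMC, 2016.

[EvS] U. Ebert, W. van Saarloos, *Front propagation into unstable states: universal algebraic convergence towards uniformly translating pulled fronts*, Physica D 146 (2000).

[FM] P. C. Fife, J. B. McLeod, *The approach of solutions of nonlinear diffusion equations to travelling front solutions*, Arch. Ration. Mech. Anal. 65 (1977).

[FRZ] G. Faye, J.-M. Roquejoffre, M. Zhang, *Sharp asymptotics for a transport model with a nonlocal condition of the Fisher-KPP type at the boundary*, arXiv:2609.03869.

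[G] C. Graham, *Precise asymptotics for Fisher-KPP fronts*, Nonlinearity 32 (2019).

[HNRR1] F. Hamel, J. Nolen, J.-M. Roquejoffre, L. Ryzhik, *A short proof of the logarithmic Bramson correction in Fisher-KPP equations*, Netw. Heterog. Media 8 (2013).

[HNRR2] F. Hamel, J. Nolen, J.-M. Roquejoffre, L. Ryzhik, *The logarithmic delay of KPP fronts in a periodic medium*, J. Eur. Math. Soc. 18 (2016).

[HRS] H. Hou, Y.-X. Ren, R. Song, *Extremal process for irreducible multitype branching Brownian motion*, arXiv:2303.12256.

[HW] Y. Hu, Z. Wang, *Logarithmic upper bounds and axial front selection for spatially periodic lattice Fisher-KPP equations*, arXiv:2610.06381.

[NRR1] J. Nolen, J.-M. Roquejoffre, L. Ryzhik, *Convergence to a single wave in the Fisher-KPP equation*, arXiv:1604.02994.

[NRR2] J. Nolen, J.-M. Roquejoffre, L. Ryzhik, *Refined long time asymptotics for Fisher-KPP fronts*, arXiv:1607.08802.

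[RTV] L. Rossi, A. Tellini, E. Valdinoci, *The effect on Fisher-KPP propagation in a cylinder with fast diffusion on the boundary*, SIAM J. Math. Anal. 49 (2017); arXiv:1504.04698.

[S] L. Simon, *Schauder estimates by scaling*, Calc. Var. Partial Differential Equations 5 (1997).
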